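\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{fullpage}
\tikzset{int/.style={circle,draw,fill=black,minimum size=4pt,inner sep=0pt}}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\lon}{\longrightarrow}
\newcommand{\bu}{\bullet}
\newcommand{\ot}{\otimes}
\newcommand{\Ga}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\f}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\fGC}{\mathsf{fGC}}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\hkr}{\mathrm{hkr}}
\newcommand{\sgn}{\mathit{sgn}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\cAss}{c\mathcal{A}\mathit{ss}_\infty}
\newcommand{\HoLB}{\mathcal{H}\mathit{olieb}}
\newcommand{\sip}{\smallskip}
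\numberwithin{equation}{section}

\begin{document}
\sloppy

\title{Deformation complexes of Kontsevich formality maps\\ via one contracting homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of A.\ Andersson and S.\ Merkulov that the deformation complex of any formality map is quasi-isomorphic to the full graph complex of M.\ Kontsevich. In a basis supplied by Taylor's formula, the connected derivation complex of the wheeled prop of formal Poisson structures splits into the undirected graph complex, a five-dimensional complex, and a summand with an explicit contracting homotopy. This homotopy removes legs, univalent vertices and directions of edges at the same time.
\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{Formal Poisson structures and graph complexes}
A formal graded Poisson structure on a finite-dimensional vector space is a power series $\pi(x,\xi)$ of degree $2$, in coordinates $x^i$ and odd momenta $\xi_i$, such that $\{\pi,\pi\}=0$. The universal tensors built from its Taylor coefficients form a dg wheeled prop. Giving $x$ and $\xi$ arbitrary degrees $c,d\in\Z$, one obtains the family $\HoLB_{c,d}^{\star\circlearrowright}$ of \cite{AM}, in which Poisson structures correspond to $(c,d)=(0,1)$. We write $\cP_{c,d}$ for the vertex completion of $\HoLB_{c,d}^{\star\circlearrowright}$, and put $N:=c+d+1$.

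Let $\GC_N^{\geq 2}$ be Kontsevich's complex \cite{Ko1,Wi1} of connected undirected graphs with at least bivalent vertices. Following \cite{AM}, adjoin a cocycle $\emptyset$ of degree zero and set
$$
\fGC_N^{\geq 2}:=\widehat{\odot^\bu}\left((\GC_N^{\geq 2}\oplus\K\emptyset)[-N]\right)[N].
$$
Derivations of $\cP_{c,d}$ are series of directed graphs with legs, and the connected graphs span a subcomplex $\Der(\cP_{c,d})_{conn}$. The next statement is a split form of the computation in \cite[\S 4.1]{AM}.

\subsubsection{\bf Theorem}\label{thm:der}
{\em For any $c,d\in\Z$ there is a canonical embedding of dg Lie algebras
$$
\GC_N^{\geq 2}\oplus\K\emptyset\lon\Der(\cP_{c,d})_{conn}
$$
whose image has a contractible complementary subcomplex. Its multiplicative extension
$$
F^\circlearrowright:\fGC_N^{\geq 2}\lon\Der(\cP_{c,d})
$$
is a quasi-isomorphism of complexes.}

\subsection{Deformations of formality maps}
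A universal quantization, such as the one in \cite{Ko2}, turns $\pi$ into a curved $A_\infty$ structure on functions of $x$. In \cite{AM} it is encoded as a morphism of dg operads $\cF:\cAss\to\f(\cP_{0,1})$ with prescribed lowest terms, and is called a {\em formality map}. Here $\f$ is the polydifferential functor of \cite{MW2}. Our goal is the main theorem of that paper, \cite[Theorems 1.2.1 and 5.4]{AM}.

\subsubsection{\bf Theorem}\label{thm:main}
{\em For every formality map $\cF$ the canonical morphism of complexes
$$
f_\cF:\fGC_2^{\geq 2}\lon\Def\left(\cAss\stackrel{\cF}{\lon}\f(\cP_{0,1})\right)[1],\qquad \Ga\mapsto F^\circlearrowright(\Ga)(\cF),
$$
is a quasi-isomorphism.}

\sip

Combined with T.\ Willwacher's results \cite{Wi1}, this identifies $H^1$ of the deformation complex with the Grothendieck-Teichm\"uller Lie algebra $\grt$. That is the infinitesimal counterpart of V.\ Dolgushev's classification theorem \cite{Do}.

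\subsection{Earlier proofs and the present one}
The known route to Theorem \ref{thm:main} has three stages.
\begin{itemize}
\item[(1)] Derivations are reduced to directed graphs without legs. In \cite{AM} this takes two nested spectral sequences and a case analysis of chains of vertices of valency at most $2$. For $N=2$ there is an earlier argument of Willwacher \cite{Wi2}, based on a filtration by the number of legs, whose leading differential is operation (a) of Lemma \ref{lem:taylor} below.
\item[(2)] Directed graphs are reduced to undirected ones. Both papers quote this from \cite[Appendix K]{Wi1}, where it is proved by a further spectral sequence. A detailed proof for even $N$ is the subject of \cite{DR}.
\item[(3)] The deformation complex is compared with the derivation complex by one more spectral sequence, whose first two differentials are identified in \cite{AM}, following \cite{MW3}.
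\end{itemize}

We replace (1) and (2) together by a change of basis and one homotopy. The change of basis expands $\pi$ at the running point instead of the origin. After it, legs, univalent vertices and directions of edges all appear as {\em special half-edges}, which the differential neither creates nor destroys. A complex of graphs with a distinguished special half-edge is contractible by a two-line calculation. In (3) we keep the comparison map of \cite{AM}, and observe that it is already a quasi-isomorphism on the associated graded complexes, so that no higher differential has to be identified. No result on graph cohomology is quoted in the proofs of the two theorems.

Several ingredients are known. On graphs without legs our change of basis is the map that attaches legs in all possible ways \cite{Wi2,MW1,AM}; it is a graphical form of the translation trick for coinduced modules in Gelfand-Fuks cohomology \cite{Fu}. Symmetric and antisymmetric combinations of the two directions of an edge were used by Willwacher, see e.g.\ \cite{Wi3}. Inserting a bivalent vertex at a fixed leg is a familiar source of acyclicity, cf.\ \cite[\S 2.3]{AM}. Section 4 is the usual argument that twisting preserves quasi-isomorphisms, applied to the Hochschild-Kostant-Rosenberg map, and the topological proof of Lemma \ref{lem:hkr} goes back to V.\ Drinfeld \cite{Dr}. What is new, as far as we know, is the reduction of (1) and (2) to the single Lemma \ref{lem:homotopy}.

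\subsection{Some notation}
The ground field $\K$ has characteristic zero, $[n]=\{1,\dots,n\}$, and $V[k]^i=V^{i+k}$. We suppress the signs by which degree shifts modify differentials. All spaces of graphs are completed: we allow homogeneous series with finitely many terms for each number of vertices and legs. Tadpoles and multiple edges are allowed. As in \cite{AM}, props contain the unit $\uparrow$, an edge with no vertices and two legs. The circle without vertices is not counted as a graph, and we set it equal to zero. The graph with no vertices and no edges is denoted by $1$; it corresponds to $\odot^0$ and should not be confused with the symbol $\emptyset$.

\section{\bf Reminder on wheeled props and graph complexes}

\subsection{The wheeled prop in index notation}
The dg wheeled prop $\HoLB_{c,d}^{\star\circlearrowright}$ is freely generated (see \cite{MMS}) by corollas with $m\geq 0$ outputs and $n\geq 0$ inputs, of degree $N-cm-dn$ and symmetry type $\sgn_m^{\ot|c|}\ot\sgn_n^{\ot|d|}$. Its elements are linear combinations of directed graphs with labelled legs.

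We keep track of graphs and signs by abstract indices. Let $x^i$ and $\xi_i$ be conjugate variables of degrees $c$ and $d$, denoted jointly by $w^a$. Put $\p_a=\p/\p w^a$, let $|a|$ be the degree of $w^a$, and let $\{\ ,\ \}$ be the constant Poisson bracket of degree $1-N$. The corollas are the coefficients $p_I$ of the series of degree $N$
$$
\pi=\sum_{k\geq 0}\frac{1}{k!}\,w^{a_1}\cdots w^{a_k}\,p_{a_k\dots a_1},
$$
with $x$-indices as outputs and $\xi$-indices as inputs. A graph is a monomial in the $p_I$, whose edges are pairs of contracted indices. The differential of the prop splits a corolla into two in all possible ways, which in this notation reads
$$
\delta\pi=\tfrac12\{\pi,\pi\},\qquad \delta w^a=0 .
$$
No vector space is fixed here. Each formula below is an identity between graphs, with signs given by the Koszul rule.

\subsection{Derivations}
Let $\cA$ be the space of series of graphs all of whose legs are contracted with variables $w^a$. It is a graded commutative algebra under disjoint union, and $\cA=\widehat{\odot^\bu}\cA_{conn}$, where $\cA_{conn}$ is spanned by the non-empty connected graphs, including $\uparrow\,=x^i\xi_i$.

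A continuous derivation $D$ of $\cP_{c,d}$ is freely determined by its values on the corollas, that is, by the series $\Phi=D\pi\in\cA$. Since $D\{\pi,\pi\}=2(-1)^{|D|}\{\pi,\Phi\}$, we have $[\delta,D]\pi=\delta\Phi-\{\pi,\Phi\}$. Therefore
\begin{equation}\label{eq:d}
\Der(\cP_{c,d})=(\cA,\dd)[N],\qquad \dd:=\delta-\{\pi,\ \}.
\end{equation}
Note that $\dd$ is a derivation of the algebra $\cA$, and that it raises the number of vertices by exactly one.

\subsection{The graph complex}
In $\GC_N^{\geq 2}[-N]$ a vertex has degree $N$, and an edge has the degree $1-N$ and the symmetry of the Poisson tensor. The differential splits a vertex into two at least bivalent vertices, joined by a new edge, in all possible ways. The Lie bracket is the graded commutator of the operation that inserts $\Ga_1$ into a vertex of $\Ga_2$, summed over the vertices and over all reattachments of edges.\footnote{In \cite{AM} graphs act from the right, so this bracket has the opposite sign. The map $\Ga\mapsto-\Ga$ relates the two conventions.} For a connected graph $\Ga$ with $v$ vertices and $l$ edges one sets $[\emptyset,\Ga]=2(l-v+1)\Ga$.

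\section{\bf Cohomology of the derivation complex}

\subsection{The Taylor basis}
For a multi-index $I$, possibly empty, put
$$
q_I:=\p_I\pi=p_I+(\text{terms containing }w).
$$
Substituting $q_I$ for $p_I$ in a graph attaches additional legs to its vertices in all possible ways. This substitution is unitriangular with respect to the number of legs, so it is an automorphism of the graded algebra $\cA$ which preserves $\cA_{conn}$. {\em Throughout this section a graph means the corresponding monomial in $q_I$ and $w^a$.} Legs count towards the valency of a vertex.

\subsubsection{\bf Lemma}\label{lem:taylor}
{\em In this basis $\dd\Ga$ is the signed sum of the results of the following operations:
\begin{itemize}
\item[(a)] close a leg of $\Ga$ with a new univalent vertex;
\item[(b)] divide the half-edges at a vertex into two non-empty groups, and split the vertex accordingly into two vertices joined by the Poisson tensor;
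\item[(c)] replace an isolated vertex $q=\pi$ by $-\frac12\{\pi,\pi\}$.
\end{itemize}
In particular, univalent vertices are never split.}

\begin{proof}
It suffices to evaluate the derivation $\dd$ on the generators. Formula \eqref{eq:d} gives $\dd w^a=-\{\pi,w^a\}$ and $\dd q=-\frac12\{\pi,\pi\}$, which are (a) and (c). Since $\p_a$ commutes with $\delta$ in the graded sense and is a derivation of the bracket, we have
$$
(-1)^{|a|}\,\dd\,\p_a\Phi=\{q_a,\Phi\}+\p_a\,\dd\Phi .
$$
For $\Phi=\pi$ this gives $\dd q_a=0$. For $\Phi=q_J$ with $J$ non-empty it gives
\begin{equation}\label{eq:split}
\dd q_{aJ}=(-1)^{|a|}\{q_a,q_J\}+(-1)^{|a|}\p_a\,\dd q_J .
\end{equation}
The first summand is the splitting in which $a$ forms a group by itself. By induction on the length of $J$, the second summand is the sum of all the other splittings in (b).
\end{proof}

\subsection{Three kinds of connected graphs}
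Call a vertex {\em big} if its valency is at least $2$. An edge between big vertices (possibly a tadpole) has two possible directions. We replace these by two linear combinations: the {\em solid} edge is the combination given by the Poisson tensor, and the {\em dotted} edge is the one with the opposite relative sign. The new edge created by (b) is always solid.

A half-edge at a big vertex is {\em special} if it does not belong to a solid edge. Thus it is a leg, or leads to a univalent vertex, or is a half of a dotted edge. Operations (a) and (b) neither create nor destroy special half-edges: (a) only closes a leg, and (b) only redistributes half-edges between big vertices. Hence there is a decomposition of {\em complexes}
\begin{equation}\label{eq:dec}
\cA_{conn}=G\oplus E\oplus S
\end{equation}
with the following summands.
\begin{itemize}
\item $G$ is spanned by the graphs with big vertices and no special half-edges. Such a graph is connected, so it has no legs, all its vertices are big and all its edges are solid. By Lemma \ref{lem:taylor}, $G=\GC_N^{\geq 2}[-N]$.
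\item $E$ is spanned by the graphs with no big vertices.
\item $S$ is spanned by the graphs with at least one special half-edge.
\end{itemize}

\subsubsection{\bf Lemma}\label{lem:homotopy}
{\em The complex $S$ is contractible.}

\begin{proof}
Consider graphs $\Ga$ with one distinguished special half-edge $e$. The operator $\dd$ acts on them by rules (a) and (b), carrying $e$ along. Let $s\Ga$ be the term of $\dd\Ga$ in which $e$ forms a group by itself:
$$
s:\quad
\begin{tikzpicture}[baseline=-.6ex]
\node[int] (v) at (0,0) {};
\draw[very thick] (v)--(-.8,0) node[midway,above]{$\scriptstyle e$};
\draw (v)--(.5,.35); \draw (v)--(.6,0); \draw (v)--(.5,-.35);
\end{tikzpicture}
\quad\longmapsto\quad
\begin{tikzpicture}[baseline=-.6ex]
\node[int] (u) at (-.9,0) {};
\node[int] (v) at (0,0) {};
\draw[very thick] (u)--(-1.7,0) node[midway,above]{$\scriptstyle e$};
\draw (u)--(v);
\draw (v)--(.5,.35); \draw (v)--(.6,0); \draw (v)--(.5,-.35);
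\end{tikzpicture}
$$
By \eqref{eq:split}, if $e$ is the index $a$ of a factor $q_{aJ}$, then $s$ replaces this factor by $(-1)^{|a|}\{q_a,q_J\}=X_a^b\,q_{bJ}$. The matrix $X$ is a bivalent vertex with a solid edge attached. It has degree one and does not depend on $J$. Thus $s\Ga=X\Ga$, and the Leibniz rule gives $\dd(X\Ga)=(\dd X)\Ga-X\dd\Ga$. The term $(\dd X)\Ga$ is the only splitting of the bivalent vertex of $s\Ga$ that carries $e$, so it equals $s(s\Ga)$. Therefore
\begin{equation}\label{eq:key}
\dd(s\Ga)=s(s\Ga)-s(\dd\Ga).
\end{equation}

Call a graph {\em stretched} if $e$ is at a bivalent vertex whose other half-edge belongs to a solid edge. That edge is not a tadpole, because $e$ is special, and contracting it inverts $s$. So $s$ is an isomorphism onto the span of the stretched graphs, and we may define $h$ by
$$
h(s\Ga)=\Ga,\qquad\qquad h(\Ga)=0\ \text{ if $\Ga$ is not stretched.}
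$$
If $\Ga$ is not stretched, then $s\Ga$ is the only stretched term of $\dd\Ga$. Indeed, any other splitting of the vertex carrying $e$ puts $e$ at a vertex of valency at least $3$, and the remaining operations change neither the valency of that vertex nor which of its half-edges are special. Using this and \eqref{eq:key}, we get
\begin{align*}
(\dd h+h\dd)\Ga&=h(s\Ga)=\Ga &&\text{for $\Ga$ not stretched},\\
(\dd h+h\dd)s\Ga&=\dd\Ga+h(ss\Ga-s\dd\Ga)=s\Ga &&\text{for all $\Ga$}.
\end{align*}
Hence $\dd h+h\dd=\mathrm{Id}$.

Now let $\Ga\in S$ have $k\geq 1$ special half-edges. Put $H\Ga:=\frac1k\sum_e h_e\Ga$, where $h_e$ distinguishes $e$, applies $h$ and forgets the distinction. The special half-edges of each term of $\dd\Ga$ are those of $\Ga$, so $\dd H+H\dd=\mathrm{Id}$ on $S$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:der}}
A connected graph with no big vertices is an isolated vertex, or a single edge with each end either free or closed by a univalent vertex. So $E$ has the basis
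$$
\uparrow,\qquad \pi,\qquad u=x^i\frac{\p\pi}{\p x^i},\qquad u'=\xi_i\frac{\p\pi}{\p\xi_i},\qquad \{\pi,\pi\},
$$
and by Lemma \ref{lem:taylor}
$$
\dd\!\uparrow\,=\pm(u-u'),\qquad \dd\pi=-\tfrac12\{\pi,\pi\},\qquad \dd(u+u')=-\{\pi,w^a\}\,q_a=-\{\pi,\pi\}.
$$
Thus $E$ is the direct sum of the two contractible complexes $\langle\uparrow,u-u'\rangle$ and $\langle\pi,\{\pi,\pi\}\rangle$ and of the line spanned by the cocycle
$$
r:=u+u'-2\pi=(w^a\p_a-2)\pi .
$$
This is the rescaling class of \cite{AM}: it multiplies the $(m,n)$-corolla by $m+n-2$. We send $\emptyset$ to $r$. By \eqref{eq:dec} and Lemma \ref{lem:homotopy},
$$
\cA_{conn}=(G\oplus\K r)\oplus C\quad\text{with $C$ contractible.}
$$
Extend the contracting homotopy of $C$ to a derivation of $\cA=\widehat{\odot^\bu}\cA_{conn}$ vanishing on $G\oplus\K r$. Its commutator with $\dd$ counts the factors from $C$. Hence the inclusion $\widehat{\odot^\bu}(G\oplus\K r)\to\cA$ is a quasi-isomorphism. After the shift by $N$ this inclusion is $F^\circlearrowright$. It is the map of \cite{AM}, since it sums over all directions of the edges and all attachments of legs.

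It remains to compare the brackets, which are not needed for Theorem \ref{thm:main}. Let $D_\Ga$ be the derivation with $D_\Ga\pi=\Ga$, where $\Ga$ has no legs. It sends $q_I$ to $\p_I\Ga$, so it acts by inserting $\Ga$ into vertices, and commutators of such derivations are graph brackets. The derivation $D_r$ sends $q_I$ to $(w^a\p_a+\#I-2)q_I$. If $\Ga$ has $v$ vertices and $l$ edges, then
$$
[D_r,D_\Ga]\pi=(w^a\p_a+2l-2v)\Ga-(w^a\p_a-2)\Ga=2(l-v+1)\Ga,
$$
as required.\hfill$\square$

\subsubsection{\bf Remarks}
(i) The last paragraph also shows that $F^\circlearrowright$ respects the brackets of disconnected graphs without factors $\emptyset$. No formula for the bracket of a product containing $\emptyset$ is given in \cite{AM}, and we make no claim about such brackets.

(ii) Connected directed graphs with no legs and only big vertices span a direct summand of $G\oplus S$ that contains $G$. So Lemma \ref{lem:homotopy} reproves the quasi-isomorphism of \cite[Appendix K]{Wi1} between the undirected and directed graph complexes.

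(iii) The same proof covers the prop without wheels, whose derivations are the graphs in $\cA$ with no directed cycles. Declare special only the legs at big vertices and the half-edges there leading to univalent vertices. The edge contracted by $h_e$ is then a bridge, so $H$ preserves the absence of directed cycles. It follows that the connected derivation complex of that prop is the sum of $\K r$, the complex of connected oriented graphs with at least bivalent vertices, and a contractible complex. This recovers the non-wheeled quasi-isomorphism of \cite[Proposition 1.1.1]{AM}.

\section{\bf Deformation complex of a formality map}

\subsection{Polydifferential operators and formality maps}
From now on $\cP=\cP_{0,1}$, and graphs are again monomials in the $p_I$. The operad $\f(\cP)$ consists of the polydifferential operators in $x$ whose coefficients are given by graphs. Explicitly, one symmetrizes the outputs of a graph and attaches each of its inputs to one of $k$ labelled {\em external} vertices, which stand for the arguments of the operator:
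\begin{equation}\label{eq:O}
\f(\cP)(k)=\prod_{m,n\geq 0}\cP(m,n)_{\bS_m}\ot_{\bS_n}K_n^k,\qquad K_n^k:=\K\langle\text{maps }[n]\to[k]\rangle .
\end{equation}
The vertices of the graph itself are called {\em internal}. The operadic composition is the composition of operators. A derivation of $\cP$, for example $\delta$, acts on the coefficients and thus gives a derivation of $\f(\cP)$.

The space $\Def:=\prod_{k\geq 0}\f(\cP)(k)[1-k]$ is a graded Lie algebra with the Gerstenhaber bracket. A morphism from the operad $\cAss$ of curved $A_\infty$ algebras to $\f(\cP)$ is the same as an element $\cF\in\Def$ of degree one with
\begin{equation}\label{eq:MC}
\delta\cF+\tfrac12[\cF,\cF]=0 .
\end{equation}
Its deformation complex is $\Def$ with the differential $\delta_\cF:=\delta+[\cF,\ ]$.

Put $\mathrm{alt}_n:=\sum_{\sigma\in\bS_n}\sgn(\sigma)\,\sigma\in K_n^n$. The Hochschild-Kostant-Rosenberg map $\hkr:\cA\to\Def$ sends a graph $\Ga$ with $n$ input legs to $\lambda_n\,\Ga\ot\mathrm{alt}_n$. Here the $\lambda_n$ are non-zero normalizing constants, whose values play no role below. The morphism $\cF$ is a {\em formality map} \cite[\S 5.2]{AM} if
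\begin{equation}\label{eq:formality}
\cF=\mu+\hkr(\pi)+(\text{graphs with at least two internal vertices}),
\end{equation}
where $\mu=1\in\f(\cP)(2)$ is the product of functions.

\subsubsection{\bf Lemma}\label{lem:hkr}
{\em The map $\hkr:(\cA,0)\to(\Def,[\mu,\ ])$ induces an isomorphism on cohomology.}

\begin{proof}
The Hochschild differential $[\mu,\ ]$ acts only on the factors $K_n^\bu$ of \eqref{eq:O}. Up to an overall sign it is $\sum_{i=0}^{k+1}(-1)^ib_i:K_n^k\to K_n^{k+1}$. Here $b_0$ and $b_{k+1}$ add an empty external vertex at the beginning and at the end, and $b_i$ for $1\leq i\leq k$ splits the $i$-th external vertex in all possible ways.

Let $T=\Delta^1/\p\Delta^1$ be the simplicial circle. Its $k$-simplices other than the base point are the elements of $[k]$. The inner face maps merge two neighbouring elements, and the two outer ones send $1$, respectively $k$, to the base point. So the non-base $k$-simplices of the smash power $T^{\wedge n}$ are the maps $[n]\to[k]$, and $K_n^\bu$ is the complex of reduced cochains of this $n$-sphere. Its cohomology is therefore one-dimensional and lies in degree $n$.

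The element $\mathrm{alt}_n$ is a cocycle, because the coboundary of each bijection is a telescoping sum. Read as a chain it is a cycle: its outer faces are the base point, and its inner faces cancel in pairs. The pairing of the two is $n!\neq 0$, so $\mathrm{alt}_n$ spans the cohomology. Products and coinvariants of finite groups are exact. Hence the cohomology of $(\Def,[\mu,\ ])$ is $\prod_{m,n}\cP(m,n)_{\bS_m}\ot_{\bS_n}\K\,\mathrm{alt}_n$, and $\hkr$ maps $\cA$ isomorphically onto it.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Define
$$
g_\cF:\Der(\cP)\lon\Def[1],\qquad D\mapsto D\cF .
$$
Applying $D$ to \eqref{eq:MC} gives $[\cF,D\cF]=-(-1)^{|D|}D\delta\cF$. Thus $\delta_\cF(D\cF)=[\delta,D]\cF$, and $g_\cF$ is a morphism of complexes.

Filter both sides by the number of internal vertices. On the associated graded complexes, $\dd$ induces zero and $\delta_\cF$ induces $[\mu,\ ]$. Suppose that $D\pi$ has $v$ vertices. Then $D\mu=0$, and $D$ takes a graph with $j\geq 1$ internal vertices to graphs with $v+j-1$ of them. By \eqref{eq:formality},
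$$
g_\cF(D)=\pm\hkr(D\pi)+(\text{graphs with more than $v$ internal vertices}).
$$
So $g_\cF$ preserves the filtrations, and by Lemma \ref{lem:hkr} the associated graded of its cone is acyclic. A cocycle of the cone can therefore be pushed arbitrarily deep into the filtration by subtracting coboundaries, and these corrections converge because the filtration is complete. Hence $g_\cF$ is a quasi-isomorphism. By Theorem \ref{thm:der}, so is $f_\cF=g_\cF\circ F^\circlearrowright$.\hfill$\square$

\subsubsection{\bf Corollary}
{\em For every formality map $\cF$ and every $i\in\Z$ one has $H^{i+1}(\Def,\delta_\cF)\simeq H^i(\fGC_2^{\geq 2})$. In particular, $H^1(\Def,\delta_\cF)\simeq\grt_1\oplus\K=\grt$.}

\begin{proof}
Only the last claim needs an argument. By \cite{Wi1}, $H^0(\GC_2^{\geq 2})=\grt_1$, and the cohomology of $\GC_2^{\geq 2}$ in negative degrees is spanned by the one-vertex tadpole, of degree $-1$. A product of $k$ classes of degrees $i_1,\dots,i_k$ has degree $i_1+\dots+i_k+2(k-1)$ in $\fGC_2^{\geq 2}$. For $k\neq 1$ this is zero only for the square of the tadpole, which vanishes because the tadpole is odd. So $H^0(\fGC_2^{\geq 2})=\grt_1\oplus\K\emptyset$.
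\end{proof}

\end{document}
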